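\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ii}{\mathbf{i}}

\begin{document}
\title{A short proof of optimal reduction for nonholonomic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonholonomic optimal reduction theorem of Jotz and Ratiu is proved by
exhibiting the tangent and cotangent bundles of the reduced space as the same
quotient of one vector bundle. Only linear algebra and textbook facts about
manifolds are used. The rank hypotheses of the theorem turn out to be
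unnecessary for the reduced form and the reduced dynamics.
\end{abstract}

\noindent\textbf{AMS Classification:} 37J60, 70F25, 53D20, 53D17

\noindent\textbf{Keywords:} nonholonomic system, Dirac structure, optimal
momentum map, almost symplectic form.

\tableofcontents

\section{Introduction}

A mechanical system with linear velocity constraints determines a Dirac
structure $D\subseteq TM\oplus T^*M$ on its constraint phase space $M$ (see
\cite{Co90}, \cite{YoMa06}). A free and proper action of a symmetry group adds
two distributions: the bundle $\cV$ tangent to the orbits and the horizontal
annihilator $\cU$ of \cite{BaSn93}. Jotz and Ratiu \cite[\S4.4]{JoRa12} proved
a theorem of Marsden--Weinstein type for the case where $\cU+\cV$ is
integrable. If $D$ is restricted to a leaf $N$ and then reduced by the
stabilizer of $N$, the result is the graph of a nondegenerate $2$-form, and the
reduced motion is Hamiltonian for this form. The present paper gives a shorter
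proof of their theorem.

The original argument relies on the general theorems on restriction and
reduction of Dirac structures. It checks their hypotheses by a rank count and a
construction of adapted local frames, defines the form through invariant lifts
of vector fields, and then treats nondegeneracy and the reduced equations by
separate computations. We know of no other published proof of the full
statement. The closest later result is in \cite{BaMa24} (see also
\cite{BGTZ22}), where the two steps are backward and forward images controlled
by clean intersection conditions. There a global invariant frame of horizontal
symmetries and a corresponding momentum map are assumed. The reduction theorems
of \cite{JoRa10} and \cite{AAFM26} concern Dirac structures that are closed
under the Courant bracket, which $D$ in general is not.

Another route can be assembled from known results. The structure $D$ is the
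graph of the almost Poisson tensor of \cite{vdSMa94}, which descends to the
orbit space \cite{KoMa98}. The leaves of the reduced tensor, when they exist,
carry nondegenerate $2$-forms (see, e.g., \cite{BaGa12}). To reach the theorem
in this way, one must still identify the quotient of $N$ with such a leaf, show
that restricting and reducing can be interchanged, and verify that the
reduction is regular.

We work instead with the single bundle $E=\cV^\circ|_N$. A covector in $E$
gives a tangent vector of the reduced space, by applying the tensor and
projecting. It also gives a cotangent vector, by restricting to $N$. Both maps
are surjective submersions, and skew-symmetry forces them to have the same
fibers. They therefore differ by a diffeomorphism, and this diffeomorphism is
the reduced form. Its existence, smoothness and nondegeneracy come from this one
step. Its graph is the reduced Dirac structure by construction, and the reduced
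equations follow on evaluating the two maps at $\dd h$. No frames, invariant
lifts, general Dirac reduction theorems or structures on the full orbit space
are needed.

The ingredients are classical. The skew-symmetry argument is the one that
defines the form on a symplectic leaf of a Poisson manifold, and it is used for
optimal Poisson reduction in \cite{Or02} and \cite{OrRa04}. Working with
covectors along a submanifold that annihilate a given bundle goes back to
\cite{MaRa86}. The rank count in Lemma~\ref{lem:regular} is an instance of the
clean intersection argument (see \cite{Co90}, \cite{Bu11}). What we add is the
observation that these devices, applied directly to $E$, compute both steps of
the Dirac reduction at once.

We fix the definitions in \S\ref{sec:background} and describe the nonholonomic
setting in \S\ref{sec:nonhol}. The theorem is stated and proved in
\S\ref{sec:optimal}, which ends with an example.

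\medskip

\noindent\textbf{Conventions.} Manifolds are Hausdorff and paracompact, and
flows may be incomplete. Sums, intersections and annihilators (written
${}^\circ$) are formed pointwise. An injectively immersed submanifold
$N\subseteq M$ is \emph{initial} if every smooth map into $M$ with values in $N$
is smooth as a map into $N$.

\section{Background on foliations and Dirac structures}\label{sec:background}

\subsection{Foliations and quotients}

The proof of the theorem quotes only the following four facts (see
\cite{Le13}, Chapters 19, 21, 10 and 4, respectively).
\begin{itemize}
\item[(F1)] The leaves of an integrable subbundle of $TM$ are initial
submanifolds, and the flow of any section of the subbundle preserves each leaf.
\item[(F2)] The orbit space of a smooth, free and proper Lie group action is a
manifold for which the projection is a surjective submersion.
\item[(F3)] The kernel and image of a constant rank map of vector bundles over
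the same base are subbundles.
\item[(F4)] If two surjective submersions $\varphi:E\to B$ and $\psi:E\to B'$
have the same fibers, then $\psi=\flat\circ\varphi$ for a unique diffeomorphism
$\flat:B\to B'$.
\end{itemize}

\subsection{Restriction and regular reduction of Dirac structures}

As in \cite{JoRa12}, a \emph{Dirac structure} on $M$ is a subbundle
$D\subseteq TM\oplus T^*M$ of rank $\dim M$ such that $\alpha(w)+\beta(v)=0$
whenever $(v,\alpha)$ and $(w,\beta)$ lie in the same fiber of $D$. No
integrability is required. The \emph{restriction} of $D$ to a submanifold $N$
has the fibers
\begin{equation}\label{eq:restriction}
D_N(m)=\{(v,\alpha|_{T_mN})\mid (v,\alpha)\in D(m),\ v\in T_mN\}.
\end{equation}
Suppose that a Lie group acts freely and properly on $N$ and preserves $D_N$.
Let $\pi$ be the orbit projection and set
$\cK^\perp=TN\oplus(\ker T\pi)^\circ\subseteq TN\oplus T^*N$. The
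\emph{reduction} of $D_N$ is the projection of $D_N\cap\cK^\perp$ to the orbit
space:
\begin{equation}\label{eq:reduction}
D_{\rm red}(\pi(m))=\{(T_m\pi(v),a)\mid (v,\,a\circ T_m\pi)\in D_N(m)\}.
\end{equation}
It is called \emph{regular} if $D_N$ is a Dirac structure and
$D_N\cap\cK^\perp$ is a vector bundle. We use \eqref{eq:restriction} and
\eqref{eq:reduction} only as definitions. All smoothness assertions will be
proved.

\section{Nonholonomic systems with symmetry}\label{sec:nonhol}

Let $\cD\subseteq TQ$ be a subbundle and let $L$ be the kinetic energy of a
Riemannian metric $\kappa$ on $Q$ minus a potential. The constraint manifold
$M=\mathbb{F}L(\cD)\subseteq T^*Q$ has a projection $\tau:M\to Q$, a subbundle
$\cH=(T\tau)^{-1}(\cD)\subseteq TM$, and a $2$-form $\omega_M$ pulled back from
the canonical form of $T^*Q$.

The form $\omega_M$ is nondegenerate on $\cH$ \cite{BaSn93}. Indeed,
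$\ker T\tau\subseteq\cH$ consists of the vertical vectors $\mathbb{F}L(w)$ with
$w\in\cD$, and $\omega_M(v,\mathbb{F}L(w))=\kappa(w,T\tau(v))$. If $v\in\cH$ is
$\omega_M$-orthogonal to $\cH$, the choice $w=T\tau(v)$ shows that $v$ is
vertical, say $v=\mathbb{F}L(w')$. Pairing $v$ with a lift of $w'$ then gives
$w'=0$.

Hence there is a smooth bundle map $\sharp:T^*M\to TM$, with image $\cH$ and
kernel $\cH^\circ$, defined by
\[
\sharp\alpha\in\cH,\qquad \omega_M(\sharp\alpha,\cdot)|_{\cH}=\alpha|_{\cH}.
\]
It is skew-symmetric:
\begin{equation}\label{eq:skew}
\alpha(\sharp\beta)=\omega_M(\sharp\alpha,\sharp\beta)=-\beta(\sharp\alpha).
\end{equation}
The Dirac structure of the system is
\[
D=\{(v,\alpha)\mid v\in\cH,\ \alpha-\ii_v\omega_M\in\cH^\circ\}
 =\{(\sharp\alpha,\alpha)\mid\alpha\in T^*M\}.
\]
Thus every $h\in C^\infty(M)$ is \emph{admissible}, meaning that
$(X,\dd h)\in\Gamma(D)$ has a solution $X$. The only solution is
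$X_h=\sharp\,\dd h$.

Let a Lie group $G$, with Lie algebra $\mathfrak g$, act freely and properly on
$M$ \emph{by Dirac actions}. This means that it preserves $D$, or equivalently
that $\sharp$ is equivariant. Let $\cV$ be the bundle tangent to the orbits. Its
\emph{horizontal annihilator} is $\cU=\cH\cap(\cV\cap\cH)^{\omega_M}$. A vector
$u\in\cH$ lies in $\cU$ if and only if the functional
$\omega_M(u,\cdot)|_{\cH}$ vanishes on $\cV\cap\cH$, that is, if and only if
this functional extends to a covector vanishing on $\cV$. In other words,
\begin{equation}\label{eq:U}
\cU=\sharp(\cV^\circ).
\end{equation}
In particular, the distribution $\cD_G:=\cU+\cV$ is $G$-invariant.

\section{Optimal reduction}\label{sec:optimal}

\subsection{The level sets of the optimal momentum map}

Assume that $\cD_G$ is an integrable subbundle of $TM$. The \emph{nonholonomic
optimal momentum map} is the projection $\cJ:M\to M/\cD_G$ onto the set of
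leaves. Fix a leaf $N=\cJ^{-1}(\rho)$, with inclusion $i_\rho:N\to M$. The group
$G$ permutes the leaves, and we write $G_\rho$ for the stabilizer of $N$.

\begin{lemma}\label{lem:quotient}
The group $G_\rho$ acts smoothly, freely and properly on $N$ and preserves
$D_N$. The projection $\pi_\rho:N\to M_\rho:=N/G_\rho$ is a surjective
submersion with $\ker T\pi_\rho=\cV|_N$.
\end{lemma}

\begin{proof}
Since $\cV\subseteq\cD_G$, (F1) gives $\exp\mathfrak g\subseteq G_\rho$. So
$G_\rho$ is an open subgroup, with Lie algebra $\mathfrak g$. Its action on $N$
is free, it is smooth because $N$ is initial, and it preserves $D_N$ by
\eqref{eq:restriction}. A compact set $C\subseteq N$ is compact in $M$, so
$\{g\in G\mid gC\cap C\ne\emptyset\}$ is compact. This set lies in $G_\rho$,
which proves properness. Now apply (F2).
\end{proof}

Consider the bundle $E:=\cV^\circ|_N\subseteq T^*M|_N$ and the bundle map
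\[
\sigma:T^*M|_N\to TM|_N\oplus T^*N,\qquad
\sigma(\alpha)=(\sharp\alpha,\alpha|_{TN}).
\]
By \eqref{eq:restriction}, $D_N=\sigma(A)$, where
$A=\{\alpha\in T^*M|_N\mid\sharp\alpha\in TN\}$. We have $E\subseteq A$ by
\eqref{eq:U}. Since $\cV|_N\subseteq TN$, the restriction $\alpha|_{TN}$
annihilates $\cV$ exactly when $\alpha\in E$. Therefore
\begin{equation}\label{eq:sigma}
D_N\cap\cK^\perp=\sigma(E).
\end{equation}

\begin{lemma}\label{lem:regular}
If $\cH+\cV$ has constant rank $r$, the reduction of $D_N$ by $G_\rho$ is
regular.
\end{lemma}

\begin{proof}
Along $N$ we have $\cH+TN=\cH+\cV$, because $\cU\subseteq\cH$. Thus $A$ is the
kernel of the map $T^*M|_N\to TM|_N/TN$ induced by $\sharp$, which has constant
rank $r-\dim N$. Moreover,
\[
\ker\sigma=(\cH+TN)^\circ=(\cH+\cV)^\circ|_N\subseteq E\subseteq A
\]
has constant rank $\dim M-r$. By (F3), $A$, $\sigma(A)$ and $\sigma(E)$ are
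vector bundles, and $\sigma(A)$ has rank
$(\dim M-r+\dim N)-(\dim M-r)=\dim N$. By \eqref{eq:skew}, $D_N=\sigma(A)$ is a
Dirac structure.
\end{proof}

\subsection{The reduction theorem}

\begin{theorem}[Jotz and Ratiu {\cite[\S4.4]{JoRa12}}]\label{thm:main}
Let $G$ act freely and properly on $(M,D)$ by Dirac actions. Suppose that the
rank of $\cH+\cV$ is constant and that $\cD_G=\cU+\cV$ is an integrable
subbundle of $TM$. Let $\rho\in M/\cD_G$ and $N=\cJ^{-1}(\rho)$, and let
$h\in C^\infty(M)$ be $G$-invariant.
\begin{enumerate}
\item[{\rm(i)}] The quotient $M_\rho=N/G_\rho$ is a smooth manifold, and the
reduction $D_\rho$ of $D_N$ is regular. It is the graph of a smooth
nondegenerate $2$-form $\omega_\rho$, which need not be closed.
\item[{\rm(ii)}] The vector field $X_h$ takes values in $\cU$, and
$(X_h|_N,i_\rho^*\dd h)$ is a section of $D_N$.
\item[{\rm(iii)}] The flow $F_t$ of $X_h$ preserves $N$ and is $G$-equivariant.
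There is a unique flow $F_t^\rho$ on $M_\rho$ such that
$\pi_\rho\circ F_t\circ i_\rho=F^\rho_t\circ\pi_\rho$.
\item[{\rm(iv)}] Define $h_\rho\in C^\infty(M_\rho)$ by
$h_\rho\circ\pi_\rho=h\circ i_\rho$. Then $F_t^\rho$ is the flow of the vector
field $X_{h_\rho}$ determined by $\ii_{X_{h_\rho}}\omega_\rho=\dd h_\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first sentence is given by Lemmas~\ref{lem:quotient} and
\ref{lem:regular}. Define smooth, fiberwise linear maps covering $\pi_\rho$,
\[
TM_\rho\xleftarrow{\ \varphi\ }E\xrightarrow{\ \psi\ }T^*M_\rho,
\]
by setting, for $\alpha\in E_m$,
\[
\varphi(\alpha)=T_m\pi_\rho(\sharp\alpha),\qquad
\psi(\alpha)\circ T_m\pi_\rho=\alpha|_{T_mN}.
\]
Both are constant on $G_\rho$-orbits. By \eqref{eq:reduction} and
\eqref{eq:sigma},
\begin{equation}\label{eq:Drho}
D_\rho=\{(\varphi(\alpha),\psi(\alpha))\mid\alpha\in E\}.
\end{equation}
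The map $\varphi$ is fiberwise onto because $TN=\sharp E+\cV|_N$. The map $\psi$
is fiberwise onto because every covector $a\circ T_m\pi_\rho$ extends from
$T_mN$ to $T_mM$, and any extension lies in $E$. Since they cover a surjective
submersion, $\varphi$ and $\psi$ are surjective submersions.

For $\alpha,\beta\in E_m$, equation \eqref{eq:skew} reads
\begin{equation}\label{eq:key}
\langle\psi(\alpha),\varphi(\beta)\rangle
=\omega_M(\sharp\alpha,\sharp\beta)
=-\langle\psi(\beta),\varphi(\alpha)\rangle .
\end{equation}
By fiberwise surjectivity, the left side vanishes for all $\beta$ exactly when
$\psi(\alpha)=0$, and the right side does so exactly when $\varphi(\alpha)=0$.
Hence $\varphi$ and $\psi$ have the same kernel in each $E_m$. Any two elements
of $E$ over the same point of $M_\rho$ can be moved into one $E_m$ by $G_\rho$,
so $\varphi$ and $\psi$ have the same fibers. By (F4),
\begin{equation}\label{eq:flat}
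\psi=\flat\circ\varphi
\end{equation}
for a diffeomorphism $\flat:TM_\rho\to T^*M_\rho$. It covers the identity and is
fiberwise linear by \eqref{eq:flat}, and it is skew-symmetric by
\eqref{eq:key}. Thus $\ii_v\omega_\rho:=\flat(v)$ defines a smooth nondegenerate
$2$-form, whose graph is $D_\rho$ by \eqref{eq:Drho}.

(ii) Since $h$ is invariant, $\dd h$ is a section of $\cV^\circ$. So
$X_h=\sharp\,\dd h$ takes values in $\cU$ by \eqref{eq:U}, and
$(X_h|_N,i_\rho^*\dd h)=\sigma\circ\dd h|_N$ is a section of $D_N$ by
\eqref{eq:sigma}.

(iii) The flow preserves $N$ by (ii) and (F1). It is equivariant because $\dd h$
is invariant and $\sharp$ is equivariant. Its restriction to $N$ therefore
descends, uniquely and smoothly, through the surjective submersion $\pi_\rho$.

(iv) For $m\in N$, the chain rule gives
$\psi(\dd h(m))=\dd h_\rho(\pi_\rho(m))$. By \eqref{eq:flat},
\[
T_m\pi_\rho(X_h(m))=\varphi(\dd h(m))
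=\flat^{-1}\bigl(\dd h_\rho(\pi_\rho(m))\bigr)=X_{h_\rho}(\pi_\rho(m)).
\]
Hence $X_{h_\rho}$ generates $F_t^\rho$.
\end{proof}

\begin{remark}
If $F_t$ is the maximal flow, then so is $F_t^\rho$. Indeed, suppose that an
integral curve $c$ of $X_h|_N$ is defined for times just below $b$ and that its
projection extends past $b$ to an integral curve $\bar c$. Take an integral
curve of $X_h|_N$ that lies over $\bar c(b)$ at time $b$. A $G_\rho$-translate
of it meets $c$ at a time shortly before $b$, and so prolongs $c$. The same
argument applies in backward time.
\end{remark}

\begin{remark}
The objects above agree with the explicit formulas in \cite[\S4.4]{JoRa12}.
There $D_N$ is written as the set of pairs $(v,a)\in TN\oplus T^*N$ with
$v\in\cH$ and $a=\omega_M(v,\cdot)$ on $\cH\cap TN$. The last condition says
that $a$ and $\omega_M(v,\cdot)|_{\cH}$ have a common extension $\alpha$, that
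is, $(v,a)=\sigma(\alpha)$. Also, \eqref{eq:U} and \eqref{eq:key} show that
$\pi_\rho^*\omega_\rho=\omega_M$ on pairs of vectors in $\cU|_N$.
\end{remark}

\begin{remark}
The rank of $\cH+\cV$ was used only in Lemma~\ref{lem:regular}, which plays no
part in the construction of $\omega_\rho$. The rank of $\cD_G$ was used only
through (F1). By \eqref{eq:U}, $\cD_G$ is always spanned by smooth vector
fields, and (F1) remains true for such distributions when they are integrable
in the sense of Stefan and Sussmann \cite{St74}, \cite{Su73}. Under this
integrability assumption, both rank hypotheses can therefore be dropped. The
only loss is regularity: $D_N$ and $D_N\cap\cK^\perp$ must then be read as
families of subspaces, while $\omega_\rho$ is still smooth and nondegenerate and
(ii)--(iv) still hold. That a reduced structure can be smooth although the
intermediate restriction is not is also pointed out in \cite{AAFM26}, for
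closed Dirac structures.
\end{remark}

\subsection{Example: the constrained particle}

We recompute an example treated in \cite{BaSn93} and \cite{JoRa12}. Take
$Q=\mathbb R^3$ with the Euclidean metric and $\cD=\ker(\dd z-y\,\dd x)$, and
let $G=\mathbb R^2$ translate $x$ and $z$. On $M=\{p_z=yp_x\}$ use the
coordinates $(x,y,z,f,p_y)$, where $f=\sqrt{1+y^2}\,p_x$. Substituting
$\dd z=y\,\dd x$ in $\omega_M$ gives
\[
\omega_M=\sqrt{1+y^2}\;\dd x\wedge\dd f+\dd y\wedge\dd p_y
\quad\text{on }\cH .
\]
The bundle $\cV^\circ$ is spanned by $\dd f$, $\dd y$ and $\dd p_y$, and
\[
\sharp\,\dd f=\frac{\partial_x+y\,\partial_z}{\sqrt{1+y^2}},\qquad
\sharp\,\dd y=-\partial_{p_y},\qquad \sharp\,\dd p_y=\partial_y .
\]
Thus $\cD_G=\ker\dd f$, the leaves are the sets $\{f=\rho\}$, and $M_\rho$ is
the $(y,p_y)$-plane. The pair $(\varphi,\psi)$ sends the three covectors to
$(0,0)$, $(-\partial_{p_y},\dd y)$ and $(\partial_y,\dd p_y)$. Hence
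$\omega_\rho=\dd y\wedge\dd p_y$, and the kinetic energy reduces to
$h_\rho=\frac12(\rho^2+p_y^2)$.

\begin{thebibliography}{99}

\bibitem{AAFM26}
D.~Aguero, A.~Arsie, P.~Frejlich, and I.~Mencattini.
Concurring reduction schemes for Dirac structures.
arXiv:2604.26196 (2026).

\bibitem{BGTZ22}
P.~Balseiro, M.~E.~Garcia, C.~Tori, and M.~Zuccalli.
Momentum map reduction for nonholonomic systems.
arXiv:2207.02251 (2022).

\bibitem{BaGa12}
P.~Balseiro and L.~Garc\'{\i}a-Naranjo.
Gauge transformations, twisted Poisson brackets and Hamiltonization of
nonholonomic systems.
\emph{Arch. Ration. Mech. Anal.}, \textbf{205}, 267 (2012). arXiv:1104.0880.

\bibitem{BaMa24}
P.~Balseiro and D.~Machado Tereza.
Nonholonomic momentum map reduction and a Chaplygin-type foliation.
arXiv:2409.05970 (2024).

\bibitem{BaSn93}
L.~Bates and J.~\'Sniatycki.
Nonholonomic reduction.
\emph{Rep. Math. Phys.}, \textbf{32}, 99 (1993).

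\bibitem{Bu11}
H.~Bursztyn.
A brief introduction to Dirac manifolds.
arXiv:1112.5037 (2011).

\bibitem{Co90}
T.~J.~Courant.
Dirac manifolds.
\emph{Trans. Amer. Math. Soc.}, \textbf{319}, 631 (1990).

\bibitem{JoRa10}
M.~Jotz and T.~S.~Ratiu.
Dirac optimal reduction.
arXiv:1008.2283 (2010).

\bibitem{JoRa12}
M.~Jotz and T.~S.~Ratiu.
Dirac structures, nonholonomic systems and reduction.
\emph{Rep. Math. Phys.}, \textbf{69}, 5 (2012).
Section numbers refer to arXiv:0806.1261.

\bibitem{KoMa98}
W.~S.~Koon and J.~E.~Marsden.
Poisson reduction for nonholonomic mechanical systems with symmetry.
\emph{Rep. Math. Phys.}, \textbf{42}, 101 (1998).

\bibitem{Le13}
J.~M.~Lee.
\emph{Introduction to Smooth Manifolds}, 2nd ed.
Graduate Texts in Mathematics 218. Springer, New York, 2013.

\bibitem{MaRa86}
J.~E.~Marsden and T.~S.~Ratiu.
Reduction of Poisson manifolds.
\emph{Lett. Math. Phys.}, \textbf{11}, 161 (1986).

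\bibitem{Or02}
J.-P.~Ortega.
The symplectic reduced spaces of a Poisson action.
\emph{C. R. Acad. Sci. Paris, Ser. I}, \textbf{334}, 999 (2002).

\bibitem{OrRa04}
J.-P.~Ortega and T.~S.~Ratiu.
\emph{Momentum Maps and Hamiltonian Reduction}.
Progress in Mathematics 222. Birkh\"auser, Boston, 2004.

\bibitem{vdSMa94}
A.~J.~van der Schaft and B.~M.~Maschke.
On the Hamiltonian formulation of nonholonomic mechanical systems.
\emph{Rep. Math. Phys.}, \textbf{34}, 225 (1994).

\bibitem{St74}
P.~Stefan.
Accessible sets, orbits, and foliations with singularities.
\emph{Proc. London Math. Soc. (3)}, \textbf{29}, 699 (1974).

\bibitem{Su73}
H.~J.~Sussmann.
Orbits of families of vector fields and integrability of distributions.
\emph{Trans. Amer. Math. Soc.}, \textbf{180}, 171 (1973).

\bibitem{YoMa06}
H.~Yoshimura and J.~E.~Marsden.
Dirac structures in Lagrangian mechanics. I. Implicit Lagrangian systems.
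\emph{J. Geom. Phys.}, \textbf{57}, 133 (2006).

\end{thebibliography}
\end{document}
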